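# Incoherent multi-gap solitons with any number of modes: existence and uniform stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every symmetric photonic lattice with a self-defocusing Kerr response supports partially incoherent solitons with any prescribed numbers of modes in any finite set of open Bragg gaps. In a deep step-index lattice we construct such solitons on every finite pattern of waveguides, for almost every decreasing sequence of mode powers, and prove that they are linearly stable. Neither the required depth nor the stability constant depends on the width of the soliton or on its number of modes.

## 1. Introduction

A periodic refractive index allows light to trap itself even in a self-defocusing medium, because Bragg reflection can take the place of total internal reflection. If the medium responds slowly, one self-induced waveguide can hold mutually incoherent modes from several band gaps [1,2]. Random-phase lattice solitons of this kind were predicted [3] and observed [4] in self-focusing media.

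For a self-defocusing lattice, Motzek, Sukhorukov, Kaiser and Kivshar [5] computed a soliton with six modes of equal power in the first gap and three modes, each with 75% of that power, in the second. It had a flat top, its intensity did not vanish between the waveguides, and it survived 20 mm of simulated propagation. Related states were later studied numerically [6] and observed [7]. Their stability is delicate: eigenvalue computations reveal very weak instabilities of partially incoherent matter-wave solitons that occupy two gaps [8], and even of fundamental coherent gap solitons [9]. The rigorous theory of gap solitons known to us concerns coherent light. It covers existence [10], bifurcation from band edges [11] and the deep-lattice limit [12]. We know of no existence or stability proof for solitons with many modes in each of several gaps.

In this paper, we give both. We first show that a symmetric lattice of *any depth and profile* places no restriction on the numbers of modes in its open gaps. We then construct solitons of finite amplitude and *arbitrary width* in deep step-index lattices, including solitons with the mode numbers and power ratio of Ref. [5]. Finally, we show that linear perturbations of the latter solitons stay bounded at *all distances*, in the full continuous model with its radiation modes.

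## 2. Model and multi-gap solitons in symmetric lattices

In dimensionless variables, the self-consistent multimode model of Ref. [5] reads

$$
i\partial_z\psi_j=(-\partial_x^2+V+I)\psi_j,\qquad I=\sum_j|\psi_j|^2 . \tag{1}
$$

The real bounded potential $V$ has period $d$ and is low where the refractive index is high. A *soliton* is a finite set of modes $\psi_j=e^{-i\mu_jz}\phi_j(x)$, with nonzero, real, exponentially decaying profiles and pairwise distinct $\mu_j$, such that

$$
-\phi_j''+(V+I)\phi_j=\mu_j\phi_j,\qquad I=\sum_j\phi_j^2 . \tag{2}
$$

The power of a mode is $\int\phi_j^2dx$. The modes are orthogonal, so their number equals the rank of the mutual coherence function $\Gamma(x,x')=\sum_j\psi_j(x)\psi_j^*(x')$ and cannot be reduced. Bands are counted in order of increasing $\mu$, and gap $m$ separates bands $m$ and $m+1$.

**Theorem 1.** *Let $V$ be even. Choose any $M$ open finite gaps and any positive integers $N_1,\dots,N_M$. There is a soliton with exactly $N_g$ modes in the $g$-th chosen gap, for every $g$, and no other modes.*

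*Proof.* Label the gaps so that $N=N_1$ is the largest of the numbers. The modes of the gap labelled 1, the hosts, will create a waveguide for the others, the guests.

*Envelope equations.* Let $E_g$ be the lower edge of gap $g$. By Floquet theory [13], the linear equation at $\mu=E_g$ has a periodic or antiperiodic solution $b_g$, which is even or odd. We normalize its mean square, $\langle b_g^2\rangle=1$. The solution of opposite parity, normalized to unit Wronskian with $b_g$, has the form $r_g-\tau_gxb_g$ with $r_g$ of period $2d$. The modulus of the discriminant has derivative $\tau_gd^2$ at $E_g$, so $\tau_g>0$.

For a mode in gap $g$, put $X=\epsilon x$ and $\mu_j=E_g+\epsilon^2\kappa_j^2/\tau_g$. Let $\delta_j=1$ for hosts and $\delta_j=\delta$ for guests. Define $a_j(X)$ and $y_j(X)$ by

$$
\phi_j=\epsilon\delta_jF_j,\quad F_j=a_jb_g-\frac{\epsilon y_j}{\tau_g}r_g,\quad
\phi_j'=\epsilon\delta_j\Big[a_jb_g'-\frac{\epsilon y_j}{\tau_g}(r_g'-\tau_gb_g)\Big].
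$$

With $w=\sum_i\delta_i^2F_i^2$, variation of constants turns Eq. (2) exactly into

$$
\partial_Xa_j=y_j+\frac{\epsilon r_g}{\tau_g}(\kappa_j^2-\tau_gw)F_j,\qquad
\partial_Xy_j=b_g(\kappa_j^2-\tau_gw)F_j . \tag{3}
$$

Averaging over $x$ at $\epsilon=\delta=0$ gives

$$
\partial_X^2a_j=(\kappa_j^2-\theta_gU)a_j,\qquad U=\tau_1\langle b_1^4\rangle\sum_{\rm hosts}a_i^2, \tag{4}
$$

where $\theta_g=\tau_g\langle b_g^2b_1^2\rangle/(\tau_1\langle b_1^4\rangle)>0$ and $\theta_1=1$.

*Solution of the averaged equations.* As in a homogeneous medium [14], we use reflectionless potentials, whose following properties are classical [15]. For distinct $\kappa_1,\dots,\kappa_N>0$ and any $c_j>0$, let

$$
U=2\partial_X^2\ln\mathcal D,\qquad \mathcal D=\det\Big[\delta_{ij}+\frac{c_ic_j}{\kappa_i+\kappa_j}e^{-(\kappa_i+\kappa_j)X}\Big].
$$

Then $-\partial_X^2-U$ has eigenvalues $-\kappa_j^2$. Its normalized eigenfunctions $f_j$ are ratios of finite exponential sums, and $U=4\sum\kappa_jf_j^2$. Moreover, $f_j\sim c_je^{-\kappa_jX}$ at $+\infty$ and $|f_j|\sim(m_j/c_j)e^{\kappa_jX}$ at $-\infty$, where

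$$
m_j=2\kappa_j\prod_{i\ne j}\frac{\kappa_i+\kappa_j}{|\kappa_i-\kappa_j|}.
$$

Thus $a_j=(4\kappa_j/\tau_1\langle b_1^4\rangle)^{1/2}f_j$ solve the host equations. We take $c_j^2=m_j$. Cauchy's determinant formula then gives

$$
\mathcal D=\sum_{\sigma\subset\{1,\dots,N\}}\ \prod_{j\in\sigma}\Big[e^{-2\kappa_jX}\prod_{i\notin\sigma}\frac{\kappa_i+\kappa_j}{|\kappa_i-\kappa_j|}\Big].
$$

Replacing $\sigma$ by its complement shows that $U$ is even.

Let $\kappa_j=1+j\eta$ and $X_k=\frac12(N-2k-1)\ln(1/\eta)$ for $k=0,\dots,N-1$. At $X=X_k+\xi$, the terms with $|\sigma|=l$ have order $\eta^{-l(2k+1-l)}$, so those with $l=k$ and $l=k+1$ dominate as $\eta\to0$. Hence $U(X_k+\xi)$ tends, locally uniformly, to a translate of $2\,\mathrm{sech}^2\xi$.

For every $\theta>0$, the operator $-\partial_\xi^2-2\theta\,\mathrm{sech}^2\xi$ has a compactly supported trial function of negative energy. For small $\eta$, we can place $N$ translates of it with disjoint supports on the humps of $U$. Thus every $-\partial_X^2-\theta_gU$ has at least $N\ge N_g$ negative eigenvalues. Fix such an $\eta$, and take $N_g$ of these eigenpairs as the guests in gap $g$. The eigenvalues are simple, and every $a_j$ is even or odd.

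*Continuation.* We solve Eq. (3) on $X\ge0$. We impose $y_j(0)=0$ or $a_j(0)=0$ according to the parity of $a_j$. For each guest we also fix the other initial value and treat $\kappa_j$ as unknown.

Write Eq. (3) as $\partial_XZ=\mathcal F(x,Z)+O(\epsilon)$. The averaging substitution

$$
Z\mapsto Z+\epsilon\int_0^x\big[\mathcal F(x',Z)-\langle\mathcal F\rangle(Z)\big]dx'
$$

preserves the boundary conditions. It reduces Eq. (3) to the first-order form of Eq. (4) plus a remainder that vanishes at $Z=0$. On bounded sets, this remainder and its derivatives in $(Z,\kappa)$ are $O(\epsilon+\delta^2)$, uniformly in $X$.

We apply the implicit function theorem from $C_0^1[0,\infty)$ to $C_0[0,\infty)$, where the subscript denotes decay at infinity. The linearization of Eq. (4) is hyperbolic at infinity, with one decaying direction per mode. With our boundary conditions and unknowns it is therefore Fredholm of index zero, and it suffices to show that its kernel is trivial.

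The host variations $\dot a_j$ satisfy a closed system. Its decaying solutions form an $N$-dimensional space, spanned by the derivatives with respect to the $c_i$ (see Ref. [16] for the corresponding whole-line result). So $\dot a_j=\sum_it_i\,\partial a_j/\partial\ln c_i$. The boundary conditions and uniqueness for the initial value problem force $\dot a_j/a_j$ to be even. But this ratio tends to $\pm t_j$ as $X\to\pm\infty$, so every $t_j=0$.

A guest variation now satisfies

$$
\partial_X^2\dot a=(\kappa^2-\theta_gU)\dot a+2\kappa\dot\kappa a,\qquad \dot a(0)=\partial_X\dot a(0)=0 .
$$

Multiplying by $a$ and integrating gives $\dot\kappa=0$, and then $\dot a=0$.

The solution therefore persists for small $\epsilon,\delta>0$. At $x=0$, each pair $(\phi_j,\phi_j')$ is proportional to the initial data of $b_g$ or of $r_g-\tau_gxb_g$. One of its entries vanishes, so $\phi_j$ extends by reflection to a solution of Eq. (2) on the line. The $\mu_j$ are distinct and lie inside the chosen gaps. Since $I\to0$, the decay is exponential. ∎

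## 3. Broad incoherent solitons in a deep lattice

The solitons above have small amplitude. To reach finite amplitudes, we turn to a step-index lattice, as in Ref. [5]. Fix $d>1$, let $V=0$ in the wells $(sd,sd+1)$, $s\in\mathbb Z$, and let $V=h^2$ between them.

Choose powers $p=(p_1,\dots,p_M)$ in the cone $p_1>\dots>p_M>0$, and put $P_k=p_1+\dots+p_k$, with $P_0=0$. A *pattern* assigns a type $k_s\in\{0,\dots,M\}$ to each well, with finitely many $k_s$ nonzero. A well of type $k$ will contribute one mode of each of the powers $p_1,\dots,p_k$.

**Theorem 2.** *For every $p$ in an open subset of full measure of the cone, there are constants $h_0$ and $C$ such that the following holds for all $h>h_0$ and all patterns.*

*(a) There is a soliton consisting of $N_m=\#\{s:k_s\ge m\}$ modes of power exactly $p_m$, for $m=1,\dots,M$. All its modes lie in finite gaps. If $P_M<2\pi^2$, those of power $p_m$ lie in gap $m$.*

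*(b) For every solution of Eq. (1) linearized about this soliton, the perturbation $\gamma$ of the mutual coherence function obeys*

$$
\|\gamma(z)\|_{L^2(\mathbb R^2)}\le C\,\|\gamma(0)\|_{L^2(\mathbb R^2)}\qquad\text{for all }z .
$$

*For $M=2$ and $p_2=\frac34p_1$, only finitely many values of $p_1$ in any bounded interval are excluded.*

Three wells of type 2 and three of type 1 give the $6+3$ modes of Ref. [5]. A block of wells of one type gives a flat top of any width, an incoherent counterpart of the truncated Bloch waves of Ref. [17].

We prove (a) here and (b) in Sec. 4. The construction starts from uncoupled wells, as in the work of MacKay and Aubry [18]. The propagation constants cluster ever more densely as the soliton widens, so we continue spectral projectors instead of individual modes.

### 3.1. A single well

Let $\lambda_n(W)$ and $e_n(W)$ be the eigenvalues and normalized eigenfunctions of $-\partial_x^2+W$ on $(0,1)$ with Dirichlet conditions. They are analytic in $W\in L^2$, and the gradient of $\lambda_n$ is $e_n^2$ [19]. A well of type $k$ must satisfy

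$$
W=\sum_{m\le k}p_me_m(W)^2 . \tag{5}
$$

As for the Schrödinger–Poisson system [20], the solutions are the critical points of $\sum_{m\le k}p_m\lambda_m(W)-\frac12\int W^2$. Because the powers decrease, the first term is a positive combination of the concave functions $\lambda_1+\dots+\lambda_m$. The functional is thus continuous and strictly concave, and it tends to $-\infty$ as $\|W\|\to\infty$. Hence Eq. (5) has exactly one solution $W_k\ge0$.

Write $\lambda_{nk}=\lambda_n(W_k)$. Put $p_{nk}=p_n$ for $n\le k$ and $p_{nk}=0$ otherwise. The response of the well at frequency $\omega$ is the operator

$$
\chi_k(\omega)=\sum_{m\le k,\ n>m}\frac{2(p_m-p_{nk})(\lambda_{nk}-\lambda_{mk})}{(\lambda_{nk}-\lambda_{mk})^2-\omega^2}\,|e_me_n\rangle\langle e_me_n| . \tag{6}
$$

By first-order perturbation theory, the derivative of $W-\sum p_me_m(W)^2$ at $W_k$ is $1+\chi_k(0)\ge1$. So $W_k$ is analytic in $p$ on the cone and extends analytically to a neighbourhood of $p=0$. At $p=0$ we have $e_n=\sqrt2\sin n\pi x$, which gives

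$$
\lambda_{nk}=\pi^2n^2+P_k+\tfrac12p_{nk}+O(|p|^2). \tag{7}
$$

### 3.2. Resonances

Call $\alpha=(n,k)$ a level, and call it *occupied* if $p_\alpha>0$. A *transition* $t$ leads from an occupied level $\alpha$ to a level $\beta$, of any type, with $p_\beta\le p_\alpha$. Its frequency is $\omega_t=\lambda_\beta-\lambda_\alpha$. It is *active* if $p_\beta<p_\alpha$ and *neutral* otherwise. We require two conditions.

- **(R1)** $\omega_t+\omega_{t'}\ne0$ for every active transition $t$ and every transition $t'$.
- **(R2)** If $t$ is neutral or $\omega_t<0$, then $1+\chi_k(\omega_t)$ is invertible for every $k$.

By (R1), active frequencies are nonzero, and the frequencies in (R2) are not poles of Eq. (6).

**Lemma.** *Conditions (R1) and (R2) hold on an open subset of full measure of the cone. For $M=2$ and $p_2=\frac34p_1$, they fail at only finitely many points of any bounded interval of $p_1$.*

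*Proof.* Since $\lambda_{nk}\ge\pi^2n^2$, only finitely many of the conditions can fail for bounded $p$. This gives openness. For a transition from $\alpha=(m,k)$ to $\beta=(n,l)$, the part of $\omega_t$ linear in $p$ is

$$
\ell_t=P_l-P_k-\tfrac12(p_\alpha-p_\beta).
$$

If $t$ is active, the coefficient of $p_m$ is $-\frac12$ or $-\frac32$, and those of $p_1,\dots,p_{m-1}$ are nonpositive. If $t$ is neutral, all coefficients are integers. Thus in (R1) the form $\ell_t+\ell_{t'}$ has a negative coefficient when $t'$ is active, and a half-integer coefficient when $t'$ is neutral. The analytic function $\omega_t+\omega_{t'}$ is not identically zero, so its zeros form a null set.

In (R2), the case $k=l$ occurs only for $\alpha=\beta$, where $\omega_t=0$ and the condition holds. Let $k\ne l$. The coefficient of $p_{\max(k,l)}$ in $\ell_t$ then has modulus at least 1. We can therefore choose $p$ so that $\ell_t\ne\pm\Delta/2$ for each of the finitely many power differences $\Delta=p_{m'}-p_{n'k'}$ that occur in Eq. (6).

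Replace $p$ by $\epsilon p$ and let $\epsilon\to0$. The terms of $\chi_{k'}(\omega_t)$ sum to $O(\epsilon)$, except those with $\pi^2(n'^2-m'^2)=|\omega_t(0)|$. For these terms, Eq. (7) shows that the coefficient tends to $-\Delta/(\ell+\Delta/2)$, where $\ell=\ell_t\,\mathrm{sign}\,\omega_t(0)$. Also,

$$
e_{m'}e_{n'}\to\cos(n'-m')\pi x-\cos(n'+m')\pi x .
$$

These limits are orthonormal, because different factorizations of one integer as $(n'-m')(n'+m')$ have no factor in common between the two pairs. So the limit of $1+\chi_{k'}(\omega_t)$ has only the eigenvalues $1$ and $(\ell-\Delta/2)/(\ell+\Delta/2)$, and is invertible.

Equation (6) can be rewritten as the finite sum

$$
\chi_k(\omega)=\sum_{m\le k}\sum_\pm p_m\,e_m(-\partial_x^2+W_k-\lambda_{mk}\pm\omega)^{-1}e_m ,
$$

in which the resolvents are of trace class. Hence $\det[1+\chi_{k'}(\omega_t)]$ is locally a quotient of analytic functions of $p$ on the connected cone. We have shown that it is somewhere finite and nonzero, so its zeros form a null set.

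On the ray $p=\epsilon(4,3)$, the slopes in Eq. (7) are as follows.

| Type | $n=1$ | $n=2$ | $n\ge3$ |
|---|---|---|---|
| 0 | 0 | 0 | 0 |
| 1 | 6 | 4 | 4 |
| 2 | 9 | 8.5 | 7 |

Entries of different rows never differ by a value of $\Delta/2$, that is, by $\frac12$, $\frac32$ or $2$. So (R2) holds for small $\epsilon$.

A sum in (R1) vanishes at $\epsilon=0$ in two cases. If both frequencies start at zero, the active slopes are at most $-4.5$ and the neutral ones at most $3$. If they start at $-3\pi^2$ and $3\pi^2$, the slopes are $-8.5$ and at most $2.5$. In both cases the sum has negative slope, so (R1) also holds for small $\epsilon$. Analyticity along the ray completes the proof. ∎

### 3.3. Coupling the wells

Fix $p$ satisfying (R1) and (R2). From here on, $o(1)$ refers to $h\to\infty$, and all estimates are uniform in the pattern.

Let $\Lambda$ be the discrete set of all values $\lambda_{nk}$, and $\Lambda_o$ the finite set of occupied values. By (R1), coinciding levels have equal power. Surround each $\lambda\in\Lambda_o$ by a small closed disc, with the discs disjoint and containing no other point of $\Lambda$. Define $p(\mu)$ to be the corresponding power on each disc and zero elsewhere. Let $W_*(x)$ equal $W_{k_s}(x-sd)$ in well $s$ and zero between the wells.

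We use the space $\mathcal A$ of continuous kernels with norm $\sup(1+|x-y|)^2|K(x,y)|$. Composition and multiplication by bounded continuous functions are bounded operations on $\mathcal A$. Its norm controls the operator norm on $L^2$.

The kernel $G_h$ of $(-\partial_x^2+V+1)^{-1}$ satisfies $0\le G_h\le\frac12e^{-|x-y|}$. As $h\to\infty$, it decreases to the continuous kernel $G_\infty$ formed by the Dirichlet Green functions of the wells, extended by zero. Periodicity and Dini's theorem give $G_h\to G_\infty$ in $\mathcal A$.

For bounded continuous $W$, put $Q=W-\zeta-1$ and

$$
R(\zeta;G,W)=(1+GQ)^{-1}G .
$$

For $G=G_h$, this is the resolvent of $-\partial_x^2+V+W$. At $(G_\infty,W_*)$ and $\zeta\notin\Lambda$, it is the direct sum $R_\infty$ of the single-well resolvents, and $(1+G_\infty Q)^{-1}=1-R_\infty Q$. Only $M+1$ different blocks occur. By the Neumann series, $R$ is therefore a bounded analytic $\mathcal A$-valued function on a ball about $(G_\infty,W_*)$. The radius and the bound are independent of the pattern, and uniform for $\zeta$ in any compact set disjoint from $\Lambda$.

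Integrating around the discs, define

$$
\Pi_\lambda=-\frac1{2\pi i}\oint R\,d\zeta,\qquad \Phi(G,W)(x)=\sum_{\lambda\in\Lambda_o}p(\lambda)\Pi_\lambda(x,x).
$$

For $G=G_\infty$, the equation $W=\Phi(G,W)$ reduces to Eq. (5) in each well, so $W_*$ solves it. The derivative of $W-\Phi$ there is $1+\chi$, where $\chi=\bigoplus_s\chi_{k_s}(0)$, extended by zero.

By Eq. (6), each $\chi_k(0)$ maps $L^2(0,1)$ boundedly into the continuous functions vanishing at the endpoints. Hence $(1+\chi)^{-1}=1-\chi(1+\chi)^{-1}$ is uniformly bounded in the supremum norm. For all $h$ above a threshold independent of the pattern, the implicit function theorem gives a real solution $I=\Phi(G_h,I)$ with

$$
\|I-W_*\|_\infty=o(1),\qquad \|\Pi_\lambda-\Pi_\lambda^\infty\|_{\mathcal A}=o(1). \tag{8}
$$

Here $\Pi_\lambda^\infty$ is the projector for uncoupled wells. The resolvent bound also shows that, in any bounded interval, the spectrum of $H=-\partial_x^2+V+I$ lies within $o(1)$ of $\Lambda$.

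Orthogonal projectors at distance less than 1 have equal rank. So $H$ has exactly $N_m$ eigenvalues $\mu_j$ with $p(\mu_j)=p_m$, and they are simple because the problem is one-dimensional. From now on, $e_j$ denotes the corresponding real normalized eigenfunction of $H$. The functions $\phi_j=p(\mu_j)^{1/2}e_j$ solve Eq. (2).

Since $I\ge0$ decays at infinity, the isolated eigenvalues $\mu_j$ lie in finite gaps of the lattice, and the modes decay exponentially.

To identify the gaps, put $q=\lambda_{mk}^{1/2}$ for $m\le k$, so that $q>m\pi$. The Prüfer angle of the single-well eigenfunction obeys $\vartheta'=q-q^{-1}W_k\sin^2\vartheta$ and advances by $m\pi$ across the well. Thus $q(q-m\pi)\le\int W_k=P_k$. If $P_M<2\pi^2$, this forces $q<(m+1)\pi$. Band $n$ shrinks to $\pi^2n^2$ as $h\to\infty$, so the modes of power $p_m$ lie in gap $m$. This proves Theorem 2(a). ∎

The construction also explains the nonvanishing intensity seen in Ref. [5]: *if two wells have the same nonzero type, then $I(x)>0$ everywhere.* Indeed, some disc then contains two consecutive occupied eigenvalues. Between them, the Green function $(H-\mu)^{-1}(x,x)$ is strictly increasing in $\mu$. It equals the product of the solutions decaying at $\pm\infty$, divided by their Wronskian, whose zeros are simple. If both eigenfunctions vanished at $x$, the Green function would tend to zero at both ends of the interval, which is impossible.

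## 4. Stability of incoherent gap solitons

A gap soliton can lower its energy by moving light to empty wells, so it is not an energy minimum. We show that these motions are weakly coupled to, and out of resonance with, the motions that raise the energy. The argument combines the particle–hole variables of Hartree–Fock theory [21] with Krein's notion of signature [22].

*Linearized equations.* Put $\psi_j=e^{-i\mu_jz}(\phi_j+u_j)$. To first order,

$$
i\partial_zu_j=(H-\mu_j)u_j+\rho\phi_j,\qquad \rho=2\sum_j\phi_j\,\mathrm{Re}\,u_j .
$$

The perturbation $\gamma=\sum_j(|u_j\rangle\langle\phi_j|+|\phi_j\rangle\langle u_j|)$ of $\Gamma=p(H)$ satisfies

$$
i\partial_z\gamma=[H,\gamma]+[\rho,\Gamma],\qquad \rho(x)=\gamma(x,x). \tag{9}
$$

Let $\gamma_0$ be the part of $\gamma$ that connects occupied modes of equal power, and let $\rho_0(x)=\gamma_0(x,x)$. Put $D_j=[p(\mu_j)-\Gamma]_+^{1/2}$. Since $\gamma$ has no matrix elements within $\ker\Gamma$, we can write

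$$
\gamma=\gamma_0+\sum_j\big(|D_j\xi_j\rangle\langle e_j|+|e_j\rangle\langle D_j\xi_j|\big),\qquad \xi_j\in\mathrm{Ran}\,D_j .
$$

Then $\|\gamma\|^2=\|\gamma_0\|^2+2\sum\|D_j\xi_j\|^2$. This is equivalent to $\|\gamma_0\|^2+\|\xi\|^2$, with constants depending only on $p$.

On $\bigoplus_j\mathrm{Ran}\,D_j$, define $A=\bigoplus_j(H-\mu_j)$ and $B\xi=\sum_je_jD_j\xi_j\in L^2(\mathbb R)$. The pointwise Cauchy–Schwarz inequality gives

$$
\|B\|^2\le\|I\|_\infty,\qquad \|\rho_0\|^2\le p_M^{-1}\|I\|_\infty\|\gamma_0\|^2 .
$$

These bounds involve the peak intensity but not the number of modes. With $v=(\mathrm{Re}\,\xi,\mathrm{Im}\,\xi)$, Eq. (9) becomes

$$
\partial_z\gamma_0=-i[H,\gamma_0],\qquad \partial_zv=Lv+T\gamma_0, \tag{10}
$$

where $T\gamma_0=(0,-B^*\rho_0)$ and

$$
L=JS,\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad S=\begin{pmatrix}A+2B^*B&0\\0&A\end{pmatrix}.
$$

We complexify these operators when taking resolvents.

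The operator $A$ is uniformly bounded below. In any bounded interval, its spectrum lies within $o(1)$ of the active frequencies. Hence $|A|\ge c>0$, and we split $A=A_+\oplus A_-$ and $B=(B_+,B_-)$ according to the sign of $A$.

Let $\Omega$ be the finite set of numbers $\pm\omega_t$ with $t$ active and $\omega_t<0$. Let $\Omega_0$ be the finite set of neutral frequencies. Both sets are symmetric about zero. By (R1), they are disjoint and stay at a positive distance from the spectrum of $A_+$.

*The coupling.* We claim that

$$
\|B_-\|=o(1),\qquad \Big\|K(\omega)-\bigoplus_s\chi_{k_s}(\omega)\Big\|=o(1)\quad(\omega\in\Omega\cup\Omega_0), \tag{11}
$$

where $K(\omega)=2B_+A_+(A_+^2-\omega^2)^{-1}B_+^*$.

To see this, let $f$ be continuous on $[0,\infty)$ and $O(1/\mu)$ at infinity. Consider $\sum_je_jf(H)e_j$, summed over the disc about $\lambda$, with $e_j$ acting by multiplication. Its kernel is $\Pi_\lambda(x,y)f(H)(x,y)$.

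Let $f_\infty$ be the direct sum of $f$ applied to the single-well operators, extended by zero. Norm convergence of the resolvent at $\zeta=-1$ and polynomial approximation give $\|f(H)-f_\infty\|=o(1)$. For any bounded operator $F$,

$$
\Big\|\sum_je_jFe_j\Big\|\le\Big\|\sum_je_j^2\Big\|_\infty\|F\| ,
$$

so replacing $f(H)$ by $f_\infty$ costs $o(1)$. Replacing $\Pi_\lambda$ by $\Pi_\lambda^\infty$ then changes the operator by a direct sum over wells. By Eq. (8), each block of this sum has Hilbert–Schmidt norm $o(1)$. The operator therefore differs by $o(1)$ in norm from its value for uncoupled wells.

Now $B_-B_-^*$ is a sum over $\lambda\in\Lambda_o$ of operators of this kind. So is $K(\omega)$, after each $\mu_j$ is replaced by its limit $\lambda$ at a cost $o(1)$. The respective functions are

$$
[p(\lambda)-p(\mu)]_+\mathbf 1_{\mu<\lambda},\qquad
[p(\lambda)-p(\mu)]_+\mathbf 1_{\mu>\lambda}\,\frac{2(\mu-\lambda)}{(\mu-\lambda)^2-\omega^2}.
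$$

By (R1), they are continuous near $\Lambda$ and for large $\mu$, so they can be made continuous without changing them on the spectrum. For uncoupled wells, the first gives zero, because within one well the levels below an occupied level carry more power. The second gives Eq. (6). This proves Eq. (11).

*Separation of the negative-energy motions.* Let $L_0=JS_0=L_+\oplus JA_-$ be obtained by setting $B_-=0$. Then $\|L-L_0\|=o(1)$.

For $\omega\in\Omega\cup\Omega_0$, the equation $(L_+-i\omega)v=g$ is equivalent to

$$
v=(JA_+-i\omega)^{-1}\big[g+(0,2B_+^*\varrho)\big],\qquad
[1+K(\omega)]\varrho=B_+\big[(JA_+-i\omega)^{-1}g\big]_1 ,
$$

where $\varrho=B_+v_1$ and the subscript 1 denotes the first component. By (R2) and Eq. (11), the resolvent of $L_+$ is uniformly bounded at the points $i\omega$. It is therefore uniformly bounded on disjoint closed discs of a fixed small radius about them.

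The operator $JA_-$ is skew-adjoint, with spectrum within $o(1)$ of $i\Omega$. It follows that the resolvent of $L$ is uniformly bounded on the circles about $i\Omega$ and on the whole discs about $i\Omega_0$. There it differs by $o(1)$ from the resolvent of $L_0$.

Let $\mathcal P$ be the Riesz projector of $L$ for the circles about $i\Omega$. The corresponding projector $\mathcal P_0$ of $L_0$ is the orthogonal projector onto the negative subspace of $A$. Contour integration gives

$$
\|\mathcal P-\mathcal P_0\|+\|S\mathcal P-S_0\mathcal P_0\|=o(1).
$$

Since $L^*=-JLJ^{-1}$ and the circles are symmetric about both axes, $\mathcal P^*=J\mathcal PJ^{-1}$. Hence $S\mathcal P$ is bounded and self-adjoint. We reverse the sign of the energy on the range of $\mathcal P$:

$$
\tilde S=S-2S\mathcal P=\begin{pmatrix}|A|+2B_+^*B_+&0\\0&|A|\end{pmatrix}+o(1).
$$

For large $h$, this gives $c_1|A|\le\tilde S\le c_2|A|$ with uniform positive constants.

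The group $\mathcal U(z)=e^{zJ\tilde S}$ conserves $\langle v,\tilde Sv\rangle$, so it is uniformly bounded in the norm $\||A|^{1/2}v\|$. The identity $\mathcal U(z)^*=J\,\mathcal U(-z)J^{-1}$ and duality give the same bound in the norm $\||A|^{-1/2}v\|$. Interpolation then gives it in the norm $\|v\|$. Because $J\tilde S=L(1-2\mathcal P)$, the group

$$
e^{zL}=\mathcal U(z)(1-\mathcal P)+\mathcal U(-z)\mathcal P
$$

is bounded uniformly in $z$, in $h>h_0$ and in the pattern.

*Beating between modes of equal power.* It remains to treat the forcing in Eq. (10). The operator $\mathcal M=-i[H,\cdot\,]$ acting on $\gamma_0$ is skew-adjoint, with spectrum within $o(1)$ of $i\Omega_0$. Integrating over the circles about $i\Omega_0$, define

$$
Y=\frac1{2\pi i}\oint(\zeta-L)^{-1}T(\zeta-\mathcal M)^{-1}d\zeta .
$$

This operator is uniformly bounded, and evaluating it on eigenvectors of $\mathcal M$ shows that $Y\mathcal M-LY=T$. Therefore

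$$
v(z)=Y\gamma_0(z)+e^{zL}\big[v(0)-Y\gamma_0(0)\big],\qquad \|\gamma_0(z)\|=\|\gamma_0(0)\| .
$$

This proves Theorem 2(b). ∎

In particular, the intensity perturbation $\rho$ stays bounded in $L^2$. The individual $u_j$ can then grow at most linearly in $z$, as happens when a change of power shifts a propagation constant. No exponential instability is present, however weak.

## 5. Conclusions

We have proved that a symmetric self-defocusing lattice supports incoherent solitons with every finite distribution of modes among its open Bragg gaps. In a deep step-index lattice, for almost every decreasing sequence of powers, every finite pattern of waveguides carries a linearly stable incoherent soliton. One depth threshold and one stability constant serve all patterns, so the nine-mode structure of Ref. [5] extends to stable solitons of unlimited width and mode number.

The threshold $h_0$ depends on the powers and on the period, and we have not evaluated it. We therefore do not certify the particular lattice depth simulated in Ref. [5]. Nonlinear stability, and the stability of the small-amplitude solitons of Theorem 1, are not settled here.
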